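\documentclass{amsproc}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[theorem]{Remark}

\newcommand{\hh}{\mathcal{H}}
\newcommand{\dd}{\mathcal{D}}
\newcommand{\ee}{\mathcal{E}}
\newcommand{\bb}{\mathcal{B}_T}
\newcommand{\cc}{\mathcal{C}}
\newcommand{\natu}{\mathbb{N}}
\DeclareMathOperator{\re}{Re}

\begin{document}

\title[Two Embry equations for unbounded operators]{Two Embry equations characterize unbounded quasinormal operators}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2010]{Primary 47B20; Secondary 47A63, 47B37}
\keywords{quasinormal operator, unbounded operator, reduced Embry problem, Heinz inequality, operator weighted shift}

\begin{abstract}
Let $2\le m<n$ be integers. We prove that a closed densely defined operator $A$ is quasinormal if and only if $A^{*s}A^s=(A^*A)^s$ for $s=m,n$. This was known for bounded operators and, for general closed operators, when $(m,n)=(2,3)$. We also determine when it suffices to assume the two equations on a core: this is so precisely when $m=2$ or $n\in\{m+1,2m-1,2m\}$. As a consequence, we answer a question of Jab{\l}o\'nski, Jung and Stochel.
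\end{abstract}
\maketitle

\section{Introduction}

Quasinormal operators go back to A. Brown \cite{brow}, who studied the bounded operators $A$ that commute with $A^*A$. The notion was carried over to unbounded operators in \cite{kauf} and \cite{szaf}, in two ways that are equivalent by \cite{jabl}. A closed densely defined operator $A$ in a complex Hilbert space $\hh$ is called \emph{quasinormal} if $E(\sigma)A\subset AE(\sigma)$ for every Borel set $\sigma$, where $E$ is the spectral measure of $|A|$.

A quasinormal operator satisfies the system of equations
\begin{equation}\label{sys}
A^{*s}A^s=(A^*A)^s\qquad\text{for all}\quad s\in S
\end{equation}
with $S=\natu$, and the converse is also true. This is due to M. R. Embry \cite{embry} in the bounded case and to Z. J. Jab{\l}o\'nski, I. B. Jung and J. Stochel \cite{jabl} in general. The \emph{reduced Embry problem} (cf. \cite{p18} and \cite[Problem 1.4]{ps}) asks which smaller sets $S$ still force quasinormality.

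A single exponent is never enough (cf. \cite{jabl,p16}). For bounded operators on separable spaces, M. Uchiyama \cite{uch} showed that $S=\{k,k+1,l,l+1\}$ with $k<l$ is enough. The main theorem of P. Pietrzycki's paper \cite{p18} extends this to $S=\{p,m,m+p,n,n+p\}$ with $m<n$, on any Hilbert space. Recently Pietrzycki \cite{p26} settled the bounded case. He proved that if $2\le m<n$, then a bounded operator with $A^{*m}A^m\ge (A^*A)^m$ and $A^{*n}A^n\le (A^*A)^n$ is quasinormal.

Much less is known about unbounded operators. The set $S=\{2,3\}$ forces quasinormality by \cite[Theorem 3.6]{jabl}. The results for other sets that we are aware of require additional assumptions on $A$: those of \cite{uch} involve extra domain inclusions, and the result of \cite{p18} for $S=\{m,n\}$ is restricted to injective bilateral weighted shifts. Even for $S=\{2,3\}$, it was asked in \cite[Problem 3.9]{jabl} whether $A^{*s}$ may be replaced in \eqref{sys} by its extension $(A^s)^*$.

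In this paper we solve the reduced Embry problem for all closed densely defined operators. We show that \eqref{sys} forces quasinormality if and only if $S$ contains two distinct integers greater than $1$ (cf. Theorem \ref{main} and Corollary \ref{class}). This follows from a theorem on inequalities (cf. Theorem \ref{ineq}) which contains the theorems of \cite{p18} and \cite{p26} quoted above. We then assume the equations for $S=\{m,n\}$ only on a core. In contrast with the bounded case, the answer now depends on the arithmetic of the exponents: quasinormality follows if and only if
\begin{equation}\label{arith}
m=2\qquad\text{or}\qquad n\in\{m+1,\,2m-1,\,2m\},
\end{equation}
that is, if and only if two of the six distances between the points $0,1,m,n$ coincide (cf. Theorems \ref{core} and \ref{counter}). In particular, \cite[Problem 3.9]{jabl} has an affirmative answer (cf. Corollary \ref{jjs}).

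From \cite{p26} we borrow the idea of combining interpolation with an extremal argument for optimal exponents, in order to reduce the problem to consecutive exponents. The argument there starts from the normalization $\|A\|\le1$. It provides initial bounds for all powers of $A$, keeps all constants equal to $1$, and keeps the exponents in the range where interpolation applies. All three are lost for unbounded operators. We replace the normalization by an analysis at infinity, which exploits the equality of domains in \eqref{sys}, and by a separate argument that removes the constants. The examples of Section 5 show that some assumption on domains is indispensable.

\section{Preliminaries}

We write $\natu$ for the set of positive integers and $\dd(A)$ for the domain of an operator $A$. Products have their natural domains, $A^{*s}$ stands for $(A^*)^s$, and an equality of operators includes the equality of their domains. We need the following known facts.

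\begin{theorem}[{\cite[Lemma 3.5, Corollary 3.8, Example 5.5]{jabl}}]\label{known}
\mbox{}
\begin{itemize}
\item[(i)] If $A$ is quasinormal and $s\in\natu$, then $A^s$ is closed and densely defined, and $(A^*A)^s=A^{*s}A^s=(A^s)^*A^s$.
\item[(ii)] For every $n\ge2$ there is a bounded non-quasinormal operator which satisfies \eqref{sys} with $S=\{n\}$.
\end{itemize}
\end{theorem}

Throughout, $T$ is a positive selfadjoint operator in $\hh$ with spectral measure $E$. We put $T^0=I$ (and $0^0=1$) and
\[
\bb=\bigcup_{N\in\natu}E([0,N])\hh .
\]
The space $\bb$ is a core for every $T^a$, $a\ge 0$, and a core for $T^a$ is a core for $T^b$ whenever $0\le b\le a$.

\begin{rem}\label{ext}
Let $X\colon\dd(T^b)\to\hh$ be linear and continuous in the graph norm of $T^b$. If $Xf\in\dd(T^a)$ and $\|T^aXf\|\le\|T^bf\|$ for all $f$ in a core for $T^b$, then the same is true for all $f\in\dd(T^b)$, because $T^a$ is closed.
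\end{rem}

Let $X$ be an operator whose domain contains $\bb$, and let $w\colon[0,\infty)\to[0,\infty)$ be continuous. We write
\[
X\preceq w\qquad\text{if}\qquad \|Xf\|\le\|w(T)f\|\quad\text{for all } f\in\bb,
\]
and $X\lesssim w$ if $X\preceq Cw$ for some constant $C>0$. The variable of $w$ is always denoted by $t$. The next lemma is a form of the Heinz inequality \cite{heinz} (cf. \cite[Lemma 3.1]{p26} for bounded operators). We include the standard proof.

\begin{lemma}\label{interp}
Let $0\le a_0<a_1$ and let $X\colon\bb\to\dd(T^{a_1})$ be linear. If $T^{a_0}X\preceq w_0$ and $T^{a_1}X\preceq w_1$, then
\[
T^{(1-\theta)a_0+\theta a_1}X\preceq w_0^{1-\theta}w_1^{\theta},\qquad 0\le\theta\le1 .
\]
\end{lemma}

\begin{proof}
Let $0<\theta<1$. Replacing $w_i$ by $w_i+\delta$ and letting $\delta\downarrow0$, we may assume that $w_0,w_1>0$. Put $a(z)=(1-z)a_0+za_1$ and $w_z=w_0^{1-z}w_1^z$. Take $f\in E([0,N])\hh$, put $P=E([1/N,N])$, and let $T_N$ be the restriction of $T$ to $P\hh$. The operator $PX$ is bounded on $E([0,N])\hh$, so
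\[
F(z)=T_N^{a(z)}PX\,(w_\theta/w_z)(T)f
\]
is an entire function which is bounded on the strip $0\le\re z\le1$. On the boundary of the strip, $\|F(z)\|\le\|w_\theta(T)f\|$. By the three lines theorem,
\[
\|PT^{a(\theta)}Xf\|=\|F(\theta)\|\le\|w_\theta(T)f\|.
\]
Since $a(\theta)>0$, letting $N\to\infty$ completes the proof.
\end{proof}

\section{A characterization of quasinormality}

In this section $A$ is a closed densely defined operator in $\hh$, the integers $m,n$ satisfy $2\le m<n$, and $d=n-m$. For a real number $\kappa\ge1$ we consider the following conditions:
\begin{itemize}
\item[(H1)] $\dd(A)=\dd(T)$, and $\|Af\|\le\|Tf\|$ for $f\in\dd(T)$,
\item[(H2)] $\dd(A^m)\subset\dd(T^m)$, and $\|T^mf\|\le\|A^mf\|$ for $f\in\dd(A^m)$,
\item[(H3)] $\dd(T^{\kappa n})\subset\dd(A^n)$, and $\|A^nf\|\le\|T^nf\|$ for $f\in\dd(T^{\kappa n})$,
\item[(H4)] $A^d\dd(T^{\kappa n})\subset\dd(T^{\kappa m})\subset\dd(A^m)$.
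\end{itemize}
We will see that \eqref{sys} with $S=\{m,n\}$ implies them with $T=|A|$ and $\kappa=2$.

The first lemma is the criterion to which all our positive results are reduced. The chain \eqref{chain} below is modelled on the proof of \cite[Proposition 3.2]{p26}.

\begin{lemma}\label{rigid}
Let $r\ge2$ be an integer. Assume {\rm (H1)} and the following conditions:
\begin{itemize}
\item[(i)] $Af\in\dd(T^r)$ and $\|T^rAf\|\le\|T^{r+1}f\|$ for all $f$ in a core for $T^{r+1}$,
\item[(ii)] $\|T^rf\|\le\|A^rf\|$ for all $f\in\bb\cap\dd(A^{r+1})$.
\end{itemize}
Then $A$ is quasinormal and $T=|A|$.
\end{lemma}

\begin{proof}
By Remark \ref{ext}, (i) holds on $\dd(T^{r+1})$. Lemma \ref{interp} and the same remark show that, for $0\le s\le r$, the operator $A$ maps $\dd(T^{s+1})$ into $\dd(T^s)$ and
\begin{equation}\label{step}
\|T^sAf\|\le\|T^{s+1}f\|,\qquad f\in\dd(T^{s+1}).
\end{equation}
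Hence $\dd(T^{r+1})\subset\dd(A^{r+1})$, and for $f\in\bb$ we have
\begin{equation}\label{chain}
\|T^rf\|\le\|A^rf\|\le\|TA^{r-1}f\|\le\dots\le\|T^{r-1}Af\|\le\|T^rf\|.
\end{equation}
Thus equality holds in \eqref{step} for $s=r-1$ and $f\in\bb$.

By (H1), $A=UT$ for a contraction $U$ which vanishes on the kernel of $T$. Put $P=E((0,\infty))$ and let $T_0$ be the part of $T$ in $P\hh$. For $h\in E([1/N,N])\hh$ define
\[
F(z)=T_0^{z}PAT_0^{-z-1}h=T_0^zPUT_0^{-z}h,\qquad 0\le\re z\le r.
\]
The operator $A$ is bounded from $E([1/N,N])\hh$ into $\dd(T^r)$ with the graph norm. Therefore $F$ is continuous on the strip and holomorphic in its interior. By \eqref{step} and \eqref{chain}, $\|F(z)\|\le\|h\|=\|F(r-1)\|$. Since $0<r-1<r$, the maximum modulus principle gives $\langle F(z),F(r-1)\rangle=\|h\|^2$ for all $z$. It follows that $F$ is constant.

In particular $\|PUh\|=\|F(0)\|=\|h\|$, so $Uh\in P\hh$, and $T_0^{iy}UT_0^{-iy}h=Uh$ for all real $y$. The vectors $h$ considered are dense in $P\hh$. Hence $U$ restricts to an isometry of $P\hh$ into itself which commutes with the unitary group $T_0^{iy}$, and so with the spectral measure of $T_0$. Consequently, $A=UT$ is the polar decomposition of $A$, and $U$ commutes with $E$. This completes the proof.
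\end{proof}

Our aim is now to prove that $A^k\preceq t^k$ for $k\le n$. The next lemma collects the initial bounds and the rules by which they will be improved.

\begin{lemma}\label{rules}
Assume {\rm (H1)--(H4)}. Then the following assertions hold:
\begin{itemize}
\item[(i)] $A^k\lesssim(1+t)^{\kappa n}$ for $0\le k\le n$, $A^j\lesssim(1+t)^{\kappa m}$ for $0\le j\le m$, and $T^{\kappa m}A^d\lesssim(1+t)^{\kappa n}$,
\item[(ii)] if $2\le k\le d$, $A^{k-1}\preceq u$ and $A^{k+m-1}\preceq w$, then $A^k\preceq u^{1-1/m}w^{1/m}$,
\item[(iii)] $T^mA^d\preceq t^n$, and if $A^d\preceq u$, then $T^sA^d\preceq u^{1-s/m}t^{ns/m}$ for $0\le s\le m$,
\item[(iv)] if $1\le j\le m$, $A^j\preceq w$ and $w(t)(1+t)^{-\kappa m}$ is bounded, then
\[
\|A^{d+j}f\|\le\|w(T)A^df\|,\qquad f\in\bb.
\]
\end{itemize}
\end{lemma}

\begin{proof}
(i) Equip $\dd(T^{\kappa n})$ with the complete norm $\|(I+T)^{\kappa n}f\|$. Let $1\le k\le n$. If $A^{k-1}$ is continuous from this space to $\hh$, then $A^k$ has closed graph, because $A$ is closed. By (H3) and the closed graph theorem, $A^k$ is continuous. In view of (H4), the same argument applies to $T^{\kappa m}A^d$ on $\dd(T^{\kappa n})$ and to $A^j$ on $\dd(T^{\kappa m})$.

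(ii) By (H2), $T^mA^{k-1}\preceq w$. Lemma \ref{interp} gives $TA^{k-1}\preceq u^{1-1/m}w^{1/m}$, and it remains to use (H1).

(iii) The first bound follows from (H2) and (H3), and the second from Lemma \ref{interp}.

(iv) By (H4), $g=A^df$ belongs to $\dd(T^{\kappa m})$. Apply the bound $A^j\preceq w$ to $E([0,N])g$ and let $N\to\infty$, using the continuity of $A^j$ on $\dd(T^{\kappa m})$.
\end{proof}

The following observation, a variant of the extremal argument in \cite[Section 3]{p26}, will be applied three times.

\begin{lemma}\label{max}
Let $x_1,\dots,x_n\ge0$ be such that $x_1=x_n=0$ and
\begin{equation}\label{sub}
x_k\le\Big(1-\frac1m\Big)x_{k-1}+\frac1m\,x_{k+m-1},\qquad 2\le k\le d.
\end{equation}
If $\tau:=\max_k x_k/k>0$, then $x_{d+j}=\tau(d+j)$ for some $j\in\{1,\dots,m-1\}$.
\end{lemma}

\begin{proof}
Let $k$ be the largest index with $x_k=\tau k$. Then $2\le k\le n-1$. If $k\le d$, then $x_{k+m-1}<\tau(k+m-1)$, and \eqref{sub} gives $x_k<\tau k$, a contradiction.
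\end{proof}

\begin{lemma}\label{expo}
Assume {\rm (H1)--(H4)}. Then $A^k\lesssim t^{k-\varepsilon}+t^{k+\varepsilon}$ for $1\le k\le n$ and $0<\varepsilon<1$.
\end{lemma}

\begin{proof}
\textsc{Step 1.} We begin with large $t$. For $1\le k\le n$ put
\[
b_k=\inf\{b\ge k\colon A^k\lesssim(1+t)^b\},\qquad x_k=b_k-k.
\]
These numbers are finite by Lemma \ref{rules}(i), and $x_1=x_n=0$. Lemma \ref{rules}(ii) yields \eqref{sub}. Suppose that $\tau=\max_kx_k/k>0$, put $\rho=1+\tau$, and take $r>\rho$. Then $A^k\lesssim(1+t)^{rk}$ for all $k\le n$.

Fix $j\in\{1,\dots,m-1\}$ and put $s=\min\{rj,\kappa m\}$. By Lemma \ref{rules}(i), $A^j\lesssim(1+t)^s$. So by Lemma \ref{rules}(iv) there is a constant $C$ such that
\[
\|A^{d+j}f\|\le C\big(\|A^df\|+\|T^sA^df\|\big),\qquad f\in\bb .
\]
If $s<m$, then $s=rj$, and Lemma \ref{rules}(iii) gives $T^sA^d\lesssim(1+t)^b$ with
\[
b=rd\Big(1-\frac{rj}{m}\Big)+\frac{nrj}{m}=r(d+j)-\frac{r(r-1)dj}{m}.
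\]
If $s\ge m$, we interpolate between $T^mA^d\preceq(1+t)^n$ and $T^{\kappa m}A^d\lesssim(1+t)^{\kappa n}$. This gives $T^sA^d\lesssim(1+t)^{ns/m}$, where $ns/m\le rjn/m$. Letting $r\downarrow\rho$, we obtain
\[
b_{d+j}\le\max\Big\{d+j,\ \rho d,\ \rho(d+j)-\frac{\rho(\rho-1)dj}{m},\ \rho\Big(j+\frac{dj}{m}\Big)\Big\}<\rho(d+j).
\]
As $j$ was arbitrary, this contradicts Lemma \ref{max}. Hence $b_k=k$ for all $k$. In particular,
\begin{equation}\label{high}
A^j\lesssim(1+t)^m\quad(1\le j<m),\qquad A^k\lesssim(1+t)^n\quad(1\le k\le n).
\end{equation}

\textsc{Step 2.} With \eqref{high} at hand, small $t$ can be treated along the lines of \cite{p26}. Put $\omega_a(t)=\min\{t,1\}^a(1+t)^n$ and, for $1\le k\le n$,
\[
a_k=\sup\{a\in[0,k]\colon A^k\lesssim\omega_a\},\qquad y_k=k-a_k.
\]
By \eqref{high}, each of these sets contains $0$. Clearly $y_1=y_n=0$. By Lemma \ref{rules}(ii),
\begin{equation}\label{low1}
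a_k\ge\Big(1-\frac1m\Big)a_{k-1}+\frac1m\,a_{k+m-1},\qquad2\le k\le d,
\end{equation}
so the numbers $y_k$ satisfy \eqref{sub}.

Let $1\le j<m$, and suppose that $A^j\lesssim\omega_a$ and $A^d\lesssim\omega_b$ with $a\in[0,j]$ and $b\in[0,d]$. Splitting a vector as $f=E([0,1])f+E((1,\infty))f$ and using \eqref{high}, we get $A^j\lesssim t^a+t^m$. Put $c=b+(n-b)a/m$, so that $c\le n$. Since $t^n\le\omega_n\le\omega_c$, Lemma \ref{rules}(iii) gives $T^aA^d\lesssim\omega_c$ and $T^mA^d\lesssim\omega_c$. By Lemma \ref{rules}(iv), $A^{d+j}\lesssim\omega_c$. Therefore
\begin{equation}\label{low2}
a_{d+j}\ge\min\Big\{d+j,\ a_d+\frac{(n-a_d)a_j}{m}\Big\},\qquad 1\le j<m.
\end{equation}
It follows from $a_1=1$, \eqref{low1} and \eqref{low2} that every $a_k$ is positive. Thus $\eta=\min_ka_k/k>0$. Suppose that $\eta<1$. The expression $b+(n-b)a/m$ is nondecreasing in $a\in[0,m]$ and in $b\in[0,n]$, so
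\[
a_d+\frac{(n-a_d)a_j}{m}\ge\eta d+\frac{(n-\eta d)\eta j}{m}>\eta(d+j).
\]
By \eqref{low2}, $y_{d+j}<(1-\eta)(d+j)$ for $1\le j<m$, which contradicts Lemma \ref{max}. Hence $a_k=k$ for all $k$. Splitting $f$ as above and combining the two steps completes the proof.
\end{proof}

The constants in Lemma \ref{expo} come from the closed graph theorem and are not under control. To remove them, we use a weight whose square is a sum of powers of $t$, so that interpolation can be applied term by term without loss.

\begin{lemma}\label{const}
Assume {\rm (H1)--(H4)}. Then $A^k\preceq t^k$ for $1\le k\le n$.
\end{lemma}

\begin{proof}
Fix $0<\varepsilon<1/m$ and put
\[
v(t)=\Big(\frac{t^{2-2\varepsilon}+t^{2+2\varepsilon}}{2}\Big)^{1/2}.
\]
Then $v(t)\ge t$, and $A^k\lesssim v^k$ by Lemma \ref{expo}. Let $x_k$ be the least $x\ge0$ such that $A^k\preceq e^xv^k$. We have $x_1=x_n=0$, and \eqref{sub} holds by Lemma \ref{rules}(ii). Suppose that $\tau=\max_kx_k/k>0$.

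Fix $j\in\{1,\dots,m-1\}$. By the binomial formula, $v^{2j}=\sum_ip_it^{2s_i}$, where $p_i>0$ and $1-\varepsilon\le s_i\le(1+\varepsilon)j<m$. Put $\gamma=1-(1-\varepsilon)/m$. For $s=s_i$ we have
\[
(e^{\tau d}v^d)^{1-s/m}\,t^{ns/m}=e^{\tau d(1-s/m)}\,v^{d-ds/m}\,t^{ds/m}\,t^s\le e^{\gamma\tau d}v^dt^s .
\]
Hence $T^{s_i}A^d\preceq e^{\gamma\tau d}v^dt^{s_i}$ by Lemma \ref{rules}(iii). Lemma \ref{rules}(iv) now gives, for $f\in\bb$,
\begin{align*}
\|A^{d+j}f\|^2&\le e^{2\tau j}\sum_ip_i\|T^{s_i}A^df\|^2\\
&\le e^{2\tau(j+\gamma d)}\sum_ip_i\|T^{s_i}v(T)^df\|^2=e^{2\tau(j+\gamma d)}\|v(T)^{d+j}f\|^2 .
\end{align*}
Since $\gamma<1$, we get $x_{d+j}<\tau(d+j)$, contrary to Lemma \ref{max}. Thus $A^k\preceq v^k$ for all $k\le n$. Letting $\varepsilon\downarrow0$ completes the proof.
\end{proof}

\begin{theorem}\label{ineq}
Let $2\le m<n$ be integers, $A$ a closed densely defined operator and $T$ a positive selfadjoint operator in $\hh$. If {\rm (H1)--(H4)} hold for some $\kappa\ge1$, then $A$ is quasinormal and $T=|A|$.
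\end{theorem}

\begin{proof}
Let $f\in\bb$. Since $m+1\le n$, we have $Af\in\dd(A^m)$. By (H2) and Lemma \ref{const},
\[
\|T^mAf\|\le\|A^{m+1}f\|\le\|T^{m+1}f\|.
\]
Now apply Lemma \ref{rigid} with $r=m$.
\end{proof}

For bounded operators the conditions on domains are automatic, and $T=B^{1/2}$ gives the following statement. Its case $B=A^*A$ is \cite[Theorem 1.2]{p26}. The case in which $n=m+1$ and the last two inequalities are equalities is \cite[Proposition 4.1]{p26}.

\begin{corollary}
Let $2\le m<n$ and let $A,B$ be bounded operators such that
\[
A^*A\le B,\qquad A^{*m}A^m\ge B^m,\qquad A^{*n}A^n\le B^n.
\]
Then $A$ is quasinormal and $B=A^*A$.
\end{corollary}

One more lemma is needed to pass from the equations \eqref{sys} to (H2).

\begin{lemma}\label{lower}
Let $T=|A|$ and $s\in\natu$. Suppose that $A^s$ is densely defined and that $(A^s)^*A^sf=T^{2s}f$ for all $f$ in a core $\ee$ for $T^{2s}$. Then $\dd(A^s)\subset\dd(T^s)$ and
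\[
\|T^sg\|\le\|A^sg\|,\qquad\langle A^sf,A^sg\rangle=\langle T^sf,T^sg\rangle,\qquad f\in\ee,\ g\in\dd(A^s).
\]
\end{lemma}

\begin{proof}
For $f\in\ee$ and $g\in\dd(A^s)$ we have $\langle T^{2s}f,g\rangle=\langle A^sf,A^sg\rangle$. In particular $\|A^sf\|=\|T^sf\|$, and so $|\langle T^{2s}f,g\rangle|\le\|T^sf\|\,\|A^sg\|$. This inequality extends to all $f\in\dd(T^{2s})$. For $f=E([0,N])g$ it gives $\|T^sE([0,N])g\|\le\|A^sg\|$. Letting $N\to\infty$ we obtain all the assertions.
\end{proof}

We can now prove the main result of the paper.

\begin{theorem}\label{main}
Let $2\le m<n$ be integers and let $A$ be a closed densely defined operator in $\hh$. Then the following conditions are equivalent:
\begin{itemize}
\item[(i)] $A$ is quasinormal,
\item[(ii)] $A^{*s}A^s=(A^*A)^s$ for $s=m,n$,
\item[(iii)] $A^s$ is closed and densely defined, and $|A^s|=|A|^s$, for $s=m,n$.
\end{itemize}
\end{theorem}

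\begin{proof}
By Theorem \ref{known}(i), condition (i) implies (ii) and (iii). Put $T=|A|$, so that (H1) holds.

(ii)$\Rightarrow$(i) We check (H2)--(H4) with $\kappa=2$. For $s=m,n$ we have $\dd(T^{2s})\subset\dd(A^s)$, and $\|A^sf\|=\|T^sf\|$ on $\dd(T^{2s})$. This gives (H3) and the second inclusion in (H4). Since $A^{*m}\subset(A^m)^*$, (H2) follows from Lemma \ref{lower}. Finally, let $f\in\dd(T^{2n})=\dd(A^{*n}A^n)$. Then $A^m(A^df)\in\dd(A^{*n})\subset\dd(A^{*m})$, which means that
\[
A^df\in\dd(A^{*m}A^m)=\dd(T^{2m}).
\]
Thus (H4) holds, and Theorem \ref{ineq} applies.

(iii)$\Rightarrow$(i) For $s=m,n$ we have $\dd(A^s)=\dd(T^s)$, and $\|A^sf\|=\|T^sf\|$ on this space. Hence (H2)--(H4) hold with $\kappa=1$, and Theorem \ref{ineq} applies again.
\end{proof}

Together with Theorem \ref{known}(ii), this solves the reduced Embry problem.

\begin{corollary}\label{class}
Let $S\subset\natu$. The system \eqref{sys} characterizes quasinormality among closed densely defined operators if and only if $S\setminus\{1\}$ has at least two elements.
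\end{corollary}

\section{The equations on a core}

For a concrete unbounded operator, an identity is usually verified on a convenient core only. Let $2\le m<n$. We say that a closed densely defined operator $A$ \emph{satisfies the equations for $\{m,n\}$ on a core} if $A^n$ is densely defined and there is a core $\ee$ for $(A^*A)^n$ such that
\begin{equation}\label{weak}
\ee\subset\dd((A^s)^*A^s)\quad\text{and}\quad (A^s)^*A^sf=(A^*A)^sf,\qquad f\in\ee,\ s=m,n.
\end{equation}
Since $A^{*s}\subset(A^s)^*$, this holds in particular if $A^{*s}A^sf=(A^*A)^sf$ for $f\in\ee$ and $s=m,n$.

\begin{theorem}\label{core}
Let $2\le m<n$ be integers which satisfy \eqref{arith}. If a closed densely defined operator $A$ satisfies the equations for $\{m,n\}$ on a core, then $A$ is quasinormal.
\end{theorem}

\begin{proof}
Put $T=|A|$ and $d=n-m$. By Lemma \ref{lower}, (H2) holds, and $\|A^sf\|=\|T^sf\|$ for $f\in\ee$ and $s=m,n$. Hence $A^d\ee\subset\dd(T^m)$ and
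\begin{equation}\label{top}
\|T^mA^df\|\le\|T^nf\|,\qquad f\in\ee.
\end{equation}

\textsc{Case 1:} $n=m+1$. By \eqref{top} and (H2), Lemma \ref{rigid} applies with $r=m$.

\textsc{Case 2:} $m=2$. For $g\in\dd(A^2)$, (H2) gives
\[
\|Ag\|^2=\|Tg\|^2\le\|g\|\,\|T^2g\|\le\|g\|\,\|A^2g\|.
\]
Thus for $f\in\ee$ the sequence $\{\|A^kf\|\}_{k=0}^n$ is convex, and so
\[
\|A^kf\|\le\max\{\|f\|,\|T^sf\|\},\qquad 0\le k\le s,\ s=2,n.
\]
Since $A$ is closed and $\ee$ is a core for $T^s$, it follows that $\dd(T^s)\subset\dd(A^s)$ and that $\|A^sf\|=\|T^sf\|$ on $\dd(T^s)$. Together with (H2), this gives (H3) and (H4) with $\kappa=1$. Theorem \ref{ineq} applies.

\textsc{Case 3:} $n=2m$. Extend $A^m|_\ee$ by continuity to $X\colon\dd(T^m)\to\hh$. Then $X\preceq t^m$, and $T^mX\preceq t^{2m}$ by \eqref{top} and Remark \ref{ext}. By Lemma \ref{interp} and Remark \ref{ext}, $\|TXf\|\le\|T^{m+1}f\|$ for $f\in\dd(T^{m+1})$. Hence
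\[
\|T^mAf\|\le\|A^{m+1}f\|=\|TXf\|\le\|T^{m+1}f\|,\qquad f\in\ee,
\]
and Lemma \ref{rigid} applies with $r=m$.

\textsc{Case 4:} $n=2m-1$ and $m\ge3$. Here $d=m-1\ge2$. For $f\in\ee$ we have $\|TA^df\|=\|A^mf\|=\|T^mf\|$, so $TA^d|_\ee$ extends by continuity to $X\colon\dd(T^m)\to\hh$. Then $X\preceq t^m$, and $T^dX\preceq t^{m+d}$ by \eqref{top} and Remark \ref{ext}. Lemma \ref{interp} gives $TX\preceq t^{m+1}$.

Let $g\in\dd(A^m)$. By Lemma \ref{lower},
\[
\langle T^mh,T^mg\rangle=\langle A^mh,A^mg\rangle=\langle Xh,TA^dg\rangle,\qquad h\in\ee.
\]
By continuity, the outer terms are equal for all $h\in\dd(T^m)$. For $h\in\bb$ we get
\[
|\langle T^{m+1}h,T^dg\rangle|=|\langle TXh,A^dg\rangle|\le\|T^{m+1}h\|\,\|A^dg\|.
\]
The space $T^{m+1}\bb$ is dense in the closure of the range of $T$, which contains $T^dg$. Therefore
\[
\|T^dg\|\le\|A^dg\|,\qquad g\in\dd(A^{d+1}).
\]
Taking $g=Af$ with $f\in\ee$, we obtain $\|T^dAf\|\le\|A^mf\|=\|T^{d+1}f\|$. Hence Lemma \ref{rigid} applies with $r=d$. This completes the proof.
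\end{proof}

Choosing $\ee=\dd((A^*A)^n)$ gives the next corollary. For $(m,n)=(2,3)$ it answers \cite[Problem 3.9]{jabl}.

\begin{corollary}\label{jjs}
Let $2\le m<n$ satisfy \eqref{arith}, and let $A$ be a closed operator such that $A^n$ is densely defined. If $(A^s)^*A^s=(A^*A)^s$ for $s=m,n$, then $A$ is quasinormal.
\end{corollary}

\section{Counterexamples}

We now show that Theorem \ref{core} fails for every pair which does not satisfy \eqref{arith}, for instance for $(4,6)$ and $(3,7)$. Throughout this section
\begin{equation}\label{sidon}
m\ge3,\qquad d=n-m\in\natu\setminus\{1,m-1,m\},\qquad\Sigma=\{0,1,m,n\}.
\end{equation}
The example is a unilateral shift with matrix weights. We build it one summand at a time, by prescribing the quadratic forms $\|A^kf\|^2$.

By a \emph{form} we mean a Hermitian quadratic form on a nonzero finite-dimensional complex vector space $V$. We write $X>Y$ if $X-Y$ is positive definite. Let $\cc(V)$ be the convex cone of all finite sums
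\[
\sum_i(F_i,\lambda_iF_i,\lambda_i^mF_i),
\]
where $\lambda_i>0$ and the $F_i\ge0$ are forms on $V$. A triple of forms is called \emph{strict} if it is an interior point of $\cc(V)$ in the real vector space of all triples of forms.

\begin{lemma}\label{cone}
\mbox{}
\begin{itemize}
\item[(i)] If $(X,Y,Z)\in\cc(V)$, $Y>0$, $X'>X$ and $Z'>Z$, then $(X',Y,Z')$ is strict.
\item[(ii)] If $X,Y>0$, then there is a form $Z_0$ such that $(X,Y,Z)$ is strict for all $Z>Z_0$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) Otherwise there is a nonzero real linear functional $\ell=(\ell_0,\ell_1,\ell_2)$ which is nonnegative on $\cc(V)$ and nonpositive at $(X',Y,Z')$. For $F\ge0$ and $\lambda>0$ we have $\ell_0(F)+\lambda\ell_1(F)+\lambda^m\ell_2(F)\ge0$, so $\ell_0$ and $\ell_2$ are positive functionals. All three terms on the right-hand side of
\[
\ell(X',Y,Z')=\ell(X,Y,Z)+\ell_0(X'-X)+\ell_2(Z'-Z)
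\]
are nonnegative, so they vanish. A positive functional which vanishes at a positive definite form is zero. Hence $\ell_0=\ell_2=0$. Then $\ell_1$ is positive and $\ell_1(Y)=0$. Thus $\ell=0$, a contradiction.

(ii) By simultaneous diagonalization, $\frac12X=\sum_iF_i$ and $Y=\sum_i\lambda_iF_i$ with $F_i\ge0$ and $\lambda_i>0$. Put $Z_0=\sum_i\lambda_i^mF_i$ and use (i).
\end{proof}

The assumption \eqref{sidon} enters only through the following lemma.

\begin{lemma}\label{phi}
For $1\le j\le d$, the set $\Delta_j=\{j,j+1,j+m\}$ contains at most one point of $\Sigma$. Moreover, there is a function $\varphi\colon\{0,\dots,n\}\to[0,\infty)$ which vanishes exactly on $\Sigma$ and satisfies
\begin{equation}\label{convex}
\varphi(j+1)<\Big(1-\frac1m\Big)\varphi(j)+\frac1m\,\varphi(j+m),\qquad1\le j\le d.
\end{equation}
\end{lemma}

\begin{proof}
No two of the numbers $1,m,n$ are consecutive. Furthermore, $j+m\in\Sigma$ only for $j=d$, while $d,d+1\notin\Sigma$. This proves the first assertion.

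Let $K=m+1$. Put $\varphi=0$ on $\Sigma$ and, for $k\notin\Sigma$,
\[
\varphi(k)=\begin{cases}K^{k-2}&\text{if $m-1$ divides $n-k$,}\\ K^k&\text{otherwise.}\end{cases}
\]
If $j+1\in\Sigma$, then $j\notin\Sigma$ and \eqref{convex} is clear. If $j+1\notin\Sigma$ and $j<d$, then $j+m\notin\Sigma$ and $\varphi(j+m)=K^{m-1}\varphi(j+1)>m\varphi(j+1)$. Finally, $\varphi(d+1)=K^{d-1}$ and $\varphi(d)=K^d$, because $m-1$ does not divide $m$. Since $(1-1/m)K>1$, \eqref{convex} holds for $j=d$ as well.
\end{proof}

We call a sequence $(X_0,\dots,X_{n-1})$ of positive definite forms on $V$ \emph{admissible} if $(X_j,X_{j+1},X_{j+m})$ is strict for $0\le j\le d-1$. The next lemma is the inductive step of the construction.

\begin{lemma}\label{dilate}
Let $(X_0,\dots,X_{n-1})$ be admissible on $V$. Then there are a finite-dimensional Hilbert space $W$ containing $V$ as a vector subspace, a positive invertible operator $B$ on $W$ and forms $Y_0,\dots,Y_n$ on $W$ such that
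\begin{itemize}
\item[(i)] $Y_k|_V=X_k$ for $0\le k\le n-1$,
\item[(ii)] $Y_s(w)=\langle B^sw,w\rangle$ for $w\in W$ and $s\in\Sigma$,
\item[(iii)] $(Y_1,\dots,Y_n)$ is admissible on $W$.
\end{itemize}
\end{lemma}

\begin{proof}
\textsc{Step 1.} We first define $Y_s$ for $s\in\Sigma$ by a Naimark type dilation. Since $(X_0,X_1,X_m)$ is strict, for all large $\lambda$ we have
\[
(X_0,X_1,X_m)-\lambda^{-m-1/2}(X_0,\lambda X_0,\lambda^mX_0)\in\cc(V).
\]
Hence there are finitely many $\lambda_i>0$ and $F_i\ge0$ such that $X_s=\sum_i\lambda_i^sF_i$ for $s=0,1,m$ and
\[
X_n:=\sum_i\lambda_i^nF_i\ge\lambda^{d-1/2}X_0 .
\]
By Lemma \ref{cone}(ii), we can fix $\lambda$ so large that $(X_d,X_{d+1},X_n)$ is strict. Thus $(X_j,X_{j+1},X_{j+m})$ is strict for $1\le j\le d$.

Let $W$ be the orthogonal sum of the quotients of $V$ by the null spaces of the forms $F_i$, with the inner products induced by these forms. Let $B$ act as $\lambda_i$ on the $i$th summand. The diagonal map $V\to W$ is injective because $X_0>0$, and we identify $V$ with its image. For $s\in\Sigma$ define $Y_s$ by (ii). Then $Y_s>0$ and $Y_s|_V=X_s$.

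\textsc{Step 2.} Next we define the remaining forms, making them large outside $V$. If $1\le j\le d$ and $\Delta_j$ contains a point $s\in\Sigma$, which is unique by Lemma \ref{phi}, let $L_j$ be the $Y_s$-orthogonal projection of $W$ onto $V$. Then
\begin{equation}\label{split}
Y_s=X_s\circ L_j+Y_s\circ(I-L_j).
\end{equation}
For all other $j\in\natu$ let $L_j$ be any projection of $W$ onto $V$. Fix a form $G\ge0$ on $W$ whose null space is $V$. For $R>1$ put
\[
Y_k=X_k\circ L_{k-1}+R^{\varphi(k)}G,\qquad k\in\{0,\dots,n\}\setminus\Sigma,
\]
with $\varphi$ as in Lemma \ref{phi}. These forms are positive definite and satisfy (i).

\textsc{Step 3.} It remains to show that, for each fixed $j\in\{1,\dots,d\}$, the triple $(Y_j,Y_{j+1},Y_{j+m})$ is strict for all large $R$. By definition, or by \eqref{split} if $j+1\in\Sigma$, we have
\[
Y_{j+1}=X_{j+1}\circ L_j+R^{\varphi(j+1)}G',
\]
where the form $G'\ge0$ has null space $V$ and does not depend on $R$. Choose $\varepsilon\in(0,1)$ such that
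\[
\big((1-\varepsilon)X_j,\,X_{j+1},\,(1-\varepsilon)X_{j+m}\big)\in\cc(V).
\]
By \eqref{convex}, there is an affine function $\psi$ with $\psi(j+1)=\varphi(j+1)$ and $\psi(k)<\varphi(k)$ for $k=j,j+m$. For these two values of $k$ put
\[
Z_k=(1-\varepsilon)X_k\circ L_j+R^{\psi(k)}G'.
\]
As $\psi$ is affine, $(Z_j,Y_{j+1},Z_{j+m})\in\cc(W)$. By Lemma \ref{cone}(i), it suffices to prove that $Y_k>Z_k$ for $k=j,j+m$ and all large $R$.

If $k\in\Sigma$, then $\psi(k)<0$. By \eqref{split}, as $R\to\infty$, the form $Y_k-Z_k$ tends to $\varepsilon X_k\circ L_j+Y_k\circ(I-L_j)$, which is positive definite.

If $k\notin\Sigma$, then $\varphi(k)>\max\{0,\psi(k)\}$. Since $G'$ is dominated by a multiple of $G$, for large $R$ we have
\[
Y_k-Z_k\ge Q+\tfrac12R^{\varphi(k)}G,\qquad Q:=X_k\circ L_{k-1}-(1-\varepsilon)X_k\circ L_j .
\]
The form $Q$ does not depend on $R$, and $Q|_V=\varepsilon X_k>0$. So $G$ is bounded away from $0$ on the compact set of unit vectors $w$ with $Q(w)\le0$. Hence $Y_k-Z_k>0$ for large $R$. This completes the proof.
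\end{proof}

\begin{theorem}\label{counter}
Let $2\le m<n$ be integers which do not satisfy \eqref{arith}. Then there are an injective closed densely defined operator $A$ in a separable Hilbert space and a subspace $\ee\subset\dd(A)\cap\dd(A^*)$ such that
\begin{itemize}
\item[(i)] $\ee$ is invariant for $A$ and $A^*$, and is a core for every power of $A^*A$,
\item[(ii)] $A^{*s}A^sf=(A^*A)^sf$ for $f\in\ee$ and $s=m,n$,
\item[(iii)] $A$ is not quasinormal.
\end{itemize}
\end{theorem}

\begin{proof}
The forms $X_k(z)=2^{k^2}|z|^2$, $0\le k\le n-1$, make an admissible sequence on $\mathbb C$. This follows from Lemma \ref{cone}(i) by comparing $k^2$ with its tangent line at $k=j+1$. Starting from this sequence, we apply Lemma \ref{dilate} repeatedly. We obtain finite-dimensional Hilbert spaces $W_0,W_1,\dots$, each a vector subspace of the next, positive operators $B_i$ on $W_i$ and forms $Y^{(i)}_0,\dots,Y^{(i)}_n$ on $W_i$. They satisfy conditions (ii) and (iii) of that lemma, and
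\begin{equation}\label{compat}
Y^{(i+1)}_k|_{W_i}=Y^{(i)}_{k+1},\qquad0\le k\le n-1.
\end{equation}

Let $J_i\colon W_i\to W_{i+1}$ be the inclusion map. In $\hh=\bigoplus_{i\ge0}W_i$ define
\[
A(f_0,f_1,\dots)=(0,J_0f_0,J_1f_1,\dots)
\]
on the maximal domain. Then $A$ is injective, closed and densely defined. The space $\ee$ of finitely supported sequences is invariant for $A$ and $A^*$, and each $A^{*k}A^k$ maps the summand $W_i$ into itself. By \eqref{compat},
\begin{equation}\label{norms}
\|A^kw\|^2=Y^{(i+k)}_0(w)=Y^{(i)}_k(w),\qquad w\in W_i,\ 0\le k\le n.
\end{equation}
Hence $A^{*s}A^s|_{W_i}=B_i^s$ for $s\in\Sigma$. In particular, the selfadjoint operators $A^*A$ and $\bigoplus_iB_i$ agree on $\ee$, which is a core for the latter. So they are equal, and (i) and (ii) follow.

Suppose that $A$ is quasinormal. Let $w\in W_0$ be a unit eigenvector of $B_0$ with eigenvalue $b>0$. By Theorem \ref{known}(i) and \eqref{norms}, $Y^{(0)}_k(w)=b^k$ for $0\le k\le n$. The nonzero linear functional
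\[
(X,Y,Z)\longmapsto(m-1)X(w)-mb^{-1}Y(w)+b^{-m}Z(w)
\]
is nonnegative on $\cc(W_0)$, since $m-1-mx+x^m\ge0$ for $x>0$. It vanishes at $(Y^{(0)}_1,Y^{(0)}_2,Y^{(0)}_{m+1})$, which is an interior point of $\cc(W_0)$. This contradiction proves (iii).
\end{proof}

\begin{rem}
In Theorem \ref{counter}, for $s=m,n$, the symmetric operator $A^{*s}A^s$ is essentially selfadjoint with closure $(A^*A)^s$. So for these pairs $A^{*s}A^s$ cannot be replaced by its closure in Theorem \ref{main}(ii). We do not know whether Corollary \ref{jjs} remains true for the pairs which do not satisfy \eqref{arith}.
\end{rem}

\end{document}
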